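\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Con}{\mathcal{A}}
\newcommand{\QR}{\overline{\mathcal{A}}_G}
\newcommand{\RQ}{\widetilde{\mathcal{A}_G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{When Quantization Commutes with Symmetry Reduction\\ in Loop Quantum Gravity}
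\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a Lie group of automorphisms of a principal bundle that acts analytically on the base, we ask whether the smooth invariant connections are dense in the invariant generalized ones. If the base and the group induced on it have dimension at least two, we show that, apart from a trivial exception, their closure is nowhere dense and of measure zero. For proper actions, we give a necessary and sufficient condition for denseness in terms of isotropy representations, valid for every compact connected structure group. In particular, for a group of isometries acting on the spin bundle of a 3-manifold, quantization and reduction of the configuration space commute iff the group is closed and of dimension at most one. For non-proper actions, we show that the answer is not determined by the underlying smooth action.
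\end{abstract}

\tableofcontents

\section{Introduction}
In loop quantum gravity (LQG), a symmetry group $G$ can be imposed on the configuration space before or after quantization. Reducing first, one obtains the closure $\RQ$ of the smooth invariant connections in the compact space $\overline{\Con}$ of generalized connections. Reducing afterwards, one obtains the fixed point set $\QR$ of $G$ in $\overline{\Con}$, which was introduced by Hanusch \cite{H1}. One always has $\RQ\subseteq\QR$, and quantization and reduction are said to commute if equality holds. For the standard theory, based on all embedded analytic curves, the following is known:
\begin{itemize}
\item In homogeneous isotropic loop quantum cosmology, the inclusion is proper. This is the main theorem of \cite{H1}; a shorter proof is due to Fleischhack \cite{F1}.
\item Hanusch's thesis \cite{H2} gives sufficient conditions for a proper inclusion, under additional assumptions on the action and the structure group. These cover the homogeneous and the semi-homogeneous model.
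\end{itemize}
The lack of general conditions for or against commutativity is pointed out at the end of Subsection 2.5 of \cite{F1}.

In this paper, we provide such conditions. We first show that $\RQ$ is nowhere dense in $\QR$, and null for a natural class of measures, as soon as the base manifold and the group induced on it have dimension at least two (Theorem \ref{th:obstruction}). The action need not be proper, transitive or free, and the only exception is that $\QR$ has at most one element. We then decide the question for all proper actions (Theorem \ref{th:criterion}). Here commutativity turns out to hold for many one-dimensional groups, such as the rotations about an axis. For isometry groups in LQG, it holds iff the group is closed and has dimension at most one (Corollary \ref{cor:LQG}). Finally, we construct a non-proper smooth action with two invariant analytic structures, such that commutativity holds for one and fails for the other (Theorem \ref{th:example}). Thus, no criterion that refers only to the smooth action can cover all cases.

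Several ingredients have predecessors. Free segments were introduced in \cite{H2}, and decompositions into such segments are studied in \cite{H2,F2,H3}; Lemma \ref{lem:decomp} is an easy variant of these results. Modifications of generalized connections that depend on germs of paths appear in \cite{F4}. Smallness of the smooth connections among the generalized ones, without symmetry and without taking closures, goes back to \cite{MM}. The way in which semisimplicity makes coupled holonomies independent is familiar from the theory of webs \cite{LT,F3}. The local form of invariant connections is that of \cite{Wang,HSV}.

\medskip\noindent
The material is arranged in the following way:
\begin{itemize}
\item Section \ref{sec:prelim} recalls the two reduced spaces and provides families of curves without symmetries.
\item Section \ref{sec:obstr} proves the obstruction for arbitrary actions.
\item Section \ref{sec:proper} proves the criterion for proper actions.
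\item Section \ref{sec:LQG} applies it to LQG and contains the non-proper example.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Manifolds and Lie groups are Hausdorff and second countable. Throughout, $(P,\pi,M,S)$ is a smooth principal bundle with fibres $F_x$, whose base $M$ is connected and analytic, and whose structure group $S$ is compact and connected. We regard $S$ as a group of unitary matrices, and write $|\cdot|$ for the Hilbert--Schmidt norm. Haar measures of compact groups are normalized.

The Lie group $G$ acts smoothly on $P$ by automorphisms, and the induced action $G\times M\to M$ is assumed to be analytic. An element $X\in\mg$ also denotes the induced vector field on $M$. For a subset or curve $Y$ in $M$, we let $G_Y$ be its pointwise stabilizer, and we put $N:=G_M$. Each $p\in F_x$ defines a homomorphism $\lambda_p\colon G_x\to S$ by $h\cdot p=p\cdot\lambda_p(h)$. For $L\subseteq G_x$, we denote by $S^L$ the centralizer of $\lambda_p(L)$, and by $\ms^L$ its Lie algebra. Changing $p$ within $F_x$ conjugates these objects.

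The set $\Con_G$ of smooth invariant connections is empty, or an affine space over the space $\VV$ of invariant 1-forms on $M$ with values in the adjoint bundle. We also regard these as tensorial $\ms$-valued forms on $P$. If $\omega_0\in\Con_G$, and $p(t)$ is an $\omega_0$-horizontal lift of a curve fixed pointwise by $L$, then $\lambda_{p(t)}|_L$ does not depend on $t$, by uniqueness of horizontal lifts.

\subsection{Invariant generalized connections}
A \textbf{path} is an embedded analytic curve $\gamma\colon[a,b]\to M$. We use the following results of \cite[Section 3 and Appendix B]{H1}, which may also serve as definitions.
\begin{itemize}
\item $\overline{\Con}$ is the set of all maps $\eps$ that assign to each path $\gamma$ an $S$-equivariant map $F_{\gamma(a)}\to F_{\gamma(b)}$, depend only on the oriented image of $\gamma$, and respect decomposition and inversion of paths. It is compact in the topology of pointwise convergence. Smooth connections are identified with their parallel transports.
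\item The quantum-reduced space $\QR$ consists of all $\eps\in\overline{\Con}$ with
\begin{equation}\label{eq:inv}
\eps(g\cdot\gamma)=g\circ\eps(\gamma)\circ g^{-1}\qquad\text{for all $g\in G$ and all paths $\gamma$.}
\end{equation}
\item The quantized reduced space is canonically homeomorphic to the closure $\RQ\subseteq\QR$ of $\Con_G$.
\end{itemize}
Our theorems assume that
\begin{equation}\label{eq:Z}
S^N\neq\{e\}\qquad\text{for some }p\in P.\tag{Z}
\end{equation}
This is automatic if $S$ has non-trivial centre, as for $\SU$, or if $S\neq\{e\}$ and $N=\{e\}$. If \eqref{eq:Z} fails, $\QR$ has at most one element, because $\eps'(\gamma)^{-1}\eps(\gamma)$ commutes with $N$ for all $\eps,\eps'\in\QR$. If \eqref{eq:Z} holds and $\Con_G\ne\emptyset$, then $S^N\neq\{e\}$ for all $p\in P$, by parallel transport.

\subsection{Free families of paths}
For a path $\gamma$ and a parameter $t$, let $[\gamma]_t$ be the germ at $\gamma(t)$ of the one-dimensional analytic submanifold determined by $\gamma$. It is unoriented and two-sided; at the end points, we use an analytic extension of $\gamma$.

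\begin{definition}
A family of paths $\delta_1,\dots,\delta_k$ is \textbf{free} iff, for $g\in G$ and interior parameters $s,t$, the equation $g\cdot[\delta_i]_s=[\delta_j]_t$ implies $i=j$ and $s=t$.
\end{definition}

In this case, the stabilizer of each interior germ $[\delta_i]_t$ equals $G_{\delta_i}$. Indeed, an element that preserves this germ maps nearby germs of $\delta_i$ to germs of $\delta_i$. Thus, it fixes a subarc pointwise, and then all of $\delta_i$ by analyticity.

A \textbf{patch} is a map $\iota\colon I\times W\to M$, with $I$ an open interval and $W\subseteq\RR^n$ an open ball for $n\geq1$, that is obtained by restricting the inverse of an analytic chart to a coordinate subspace. Every analytic immersion of a manifold of dimension at least two is locally a patch.

\begin{lemma}\label{lem:generic}
Let $\iota\colon I\times W\to M$ be a patch with image $Y$, let $J\subseteq I$ be a compact interval, and let $k\geq 1$. Then there are polynomials $c_1,\dots,c_k\colon J\to W$, such that the paths $\delta_i(t)=\iota(t,c_i(t))$ form a free family with $G_{\delta_i}=G_Y$ for all $i$.
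\end{lemma}
\begin{proof}
This is a dimension count, carried out in Appendix \ref{app:generic}.
\end{proof}

\begin{lemma}\label{lem:decomp}
Assume that all stabilizers $G_x$ are compact. Let $\gamma_1,\dots,\gamma_n$ be paths, each meeting every orbit in finitely many points. Then there is a free family $\delta_1,\dots,\delta_k$, such that each $\gamma_j$ decomposes into finitely many pieces that are, up to parametrization and orientation, translates of the $\delta_i$.
\end{lemma}
\begin{proof}
Let $E$ be the union of the orbits of all end points, and cut the $\gamma_j$ at their finitely many points in $E$. The end points of the resulting pieces lie in $E$, and their interior points do not.

Let $\beta,\beta'$ be pieces, and $g\in G$. The set of interior parameters $s$ for which $g\cdot[\beta]_s$ is an interior germ of $\beta'$ is open. It is also closed among the interior parameters: at a limit point, $g\cdot\beta(s)$ lies on $\beta'$ and not in $E$, and the germs agree by the identity theorem. By symmetry, $g\cdot\beta$ and $\beta'$ thus have the same image or no common interior germ. We keep one piece from each class of translates.

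The elements of $G$ that map a piece $\beta$ onto itself and preserve its orientation form a compact group. This group fixes $\beta$ pointwise, because it fixes the last point of each of its orbits in $\beta$. Hence all elements that map $\beta$ onto itself and reverse its orientation induce the same involution of $\beta$. If there are such elements, we cut $\beta$ at the fixed point of this involution and keep one half. The resulting family is free.
\end{proof}

\section{Obstructions to Commutativity}\label{sec:obstr}
In this section, the action need not be proper. We show that invariant generalized connections can be changed at will along free families, and that limits of smooth ones obey constraints there.

\subsection{Germ transformations}
Let $\UU$ be the group of all maps $u$ that assign to each germ $\xi=[\gamma]_t$ an $S$-equivariant bijection of $F_{\gamma(t)}$, such that $u(g\cdot\xi)=g\circ u(\xi)\circ g^{-1}$ for all $g\in G$. Choosing one germ $\xi$ in each $G$-orbit of germs identifies $\UU$ with the product of the centralizers of their stabilizers. Thus, $\UU$ is compact. The formula
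\[
(u\cdot\eps)(\gamma):=u([\gamma]_b)\circ\eps(\gamma)\circ u([\gamma]_a)^{-1}\qquad\text{for}\qquad\gamma\colon[a,b]\to M
\]
respects decomposition, inversion and \eqref{eq:inv}, and defines a continuous action of $\UU$ on $\QR$.

\begin{definition}
We call $\RQ$ \textbf{negligible} iff, for each $\eps\in\QR$, the closed set $\{u\in\UU\mid u\cdot\eps\in\RQ\}$ has Haar measure zero.
\end{definition}

\begin{lemma}\label{lem:negl}
If $\RQ$ is negligible, it is nowhere dense in $\QR$, and has measure zero for every $\UU$-invariant normalized Radon measure on $\QR$.
\end{lemma}
\begin{proof}
If $\eps$ were an interior point of the closed set $\RQ$, the set in the definition would be a neighbourhood of the identity, and so of positive measure. The second claim follows from Fubini's theorem for Radon products, applied to the closed set $\{(u,\eps)\mid u\cdot\eps\in\RQ\}$.
\end{proof}

Such measures exist if $\QR\neq\emptyset$, as one can average any normalized Radon measure over $\UU$.

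A \textbf{frame} along a path $\delta$ is a smooth lift $p(t)$ for which $\lambda_{p(t)}|_{G_\delta}$ does not depend on $t$. Given a frame, we put $Z:=S^{G_\delta}$, with Lie algebra $\mz$, and describe $\eps\in\QR$ along $\delta$ by
\[
\eps(\delta|_{[s,t]})(p(s))=p(t)\cdot f(t,s),\qquad f(s,t):=f(t,s)^{-1},\qquad f(t,t):=e.
\]
Then $f(t,s)\in Z$ by \eqref{eq:inv}. If $\eps$ is a smooth connection $\omega\in\Con_G$, we have
\begin{equation}\label{eq:ode}
\partial_tf(t,s)=-A(t)f(t,s)\qquad\text{for}\qquad A(t):=\omega(\dot p(t))\in\mz.
\end{equation}
Now let $\delta_1,\dots,\delta_k$ be a free family with common domain $J$ and with chosen frames. Write $\mathbf Z:=\prod_iZ_i$ and $\mathbf f:=(f_i)_i$. For a finite set $T$ of interior points of $J$ with least element $t_0$, define the continuous map
\[
\Pi_T\colon\QR\to\mathbf Z^{T\setminus\{t_0\}},\qquad\eps\mapsto(\mathbf f(t,t_0))_{t\in T\setminus\{t_0\}}.
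\]

\begin{lemma}\label{lem:test}
Each of the following conditions implies that $\RQ$ is negligible.
\begin{enumerate}
\item There are $\eta>0$ and infinitely many pairwise disjoint sets $T$, for which the closure of $\Pi_T(\Con_G)$ has Haar measure at most $1-\eta$.
\item A proper closed subgroup of $\mathbf Z$ contains $\mathbf f(t,s)$ for all $\omega\in\Con_G$ and all $s,t\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The interior germs $[\delta_i]_t$ lie in distinct $G$-orbits, and have stabilizers $G_{\delta_i}$. If $u\in\UU$ is Haar distributed, its values on these germs therefore define, in the given frames, independent Haar distributed variables $\mathbf u(t)\in\mathbf Z$. Passing from $\eps$ to $u\cdot\eps$ replaces $\mathbf f(t,t_0)$ by $\mathbf u(t)\mathbf f(t,t_0)\mathbf u(t_0)^{-1}$. So, the variables $\Pi_T(u\cdot\eps)$ are Haar distributed, and independent for disjoint $T$. Under the first condition, the probability of $u\cdot\eps\in\RQ$ is thus at most $(1-\eta)^m$ for every $m$. The second condition implies the first one with $\eta=1/2$ and two-element sets $T$.
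\end{proof}

\subsection{Finite-dimensional families of connections}
Along an orbit, invariant connections depend on finitely many parameters. This alone does not obviously prevent denseness, because the parameters are unbounded; for instance, $\RR$ is dense in its Bohr compactification. We need a constraint that is uniform in the size of the connection. It is provided by \eqref{eq:adiabatic} below, an elementary relative of the adiabatic theorem.

\begin{proposition}\label{prop:finite}
Let $\delta\colon J\to M$ be a free path with a frame, such that $Z\neq\{e\}$. Assume that the functions $A$ in \eqref{eq:ode}, for $\omega\in\Con_G$, lie in a finite-dimensional subspace $V\subseteq C^\infty(J,\mz)$. Then $\RQ$ is negligible.
\end{proposition}
\begin{proof}
\textbf{Case 1: $Z$ is disconnected.} Solutions of \eqref{eq:ode} stay in the identity component, so that Lemma \ref{lem:test}.2 applies.

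\smallskip\noindent
\textbf{Case 2: $Z$ is connected and not semisimple.} There is a surjective character $\vartheta\colon Z\to\mathrm U(1)$. Fix an open interval $J'\subseteq J$, and let $V'$ be the space of real functions $\mathrm i\,\dd\vartheta\circ A|_{J'}$ with $A\in V$. Choose $t_1,\dots,t_d\in J'$ whose evaluation functionals form a basis of the dual space $V'^*$, and a further point $t_{d+1}\in J'$. The map
\[
(s_1,\dots,s_d)\mapsto\Big[a\mapsto\sum_{j=1}^d\int_{t_j}^{s_j}a\Big]\in V'^*
\]
sends $(t_1,\dots,t_d)$ to $0$, and is a local diffeomorphism there. Hence, for $s_{d+1}\neq t_{d+1}$ close to $t_{d+1}$, we find $s_j$ close to $t_j$, such that $\sum_{j=1}^{d+1}\int_{t_j}^{s_j}a=0$ for all $a\in V'$. Consequently,
\[
\prod_{j=1}^{d+1}\vartheta(f(s_j,t_j))=1\qquad\text{for all }\omega\in\Con_G.
\]
Let $T$ consist of all $s_j$ and $t_j$. Since $s_{d+1}$ and $t_{d+1}$ differ from each other and from all the other points, this equation confines $\Pi_T(\Con_G)$ to a proper closed subgroup. Using infinitely many disjoint intervals $J'$, we can apply Lemma \ref{lem:test}.1.

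\smallskip\noindent
\textbf{Case 3: $Z$ is connected and semisimple.} There are $z_1,\dots,z_r\in Z$ that have no common fixed vector in $\mz\setminus\{0\}$. By compactness of the unit sphere, we find $c>0$ and open neighbourhoods $B_l\subseteq Z$ of $z_l$, such that
\begin{equation}\label{eq:gap}
\max_l|\Ad_{y_l}v-v|\geq c\,|v|\qquad\text{for all $v\in\mz$ and $y_l\in B_l$.}
\end{equation}
As $V$ has finite dimension, there is $C>0$ with $\|\dot A\|_\infty\leq C\|A\|_\infty$ on $V$. Now, \eqref{eq:ode} gives $\partial_t(f^{-1}Af)=f^{-1}\dot Af$. Integrating from $s$ to $t$, and comparing $A(t)$ with $A(s)$, we obtain
\begin{equation}\label{eq:adiabatic}
|\Ad_{f(t,s)}A(s)-A(s)|\leq2C\|A\|_\infty|t-s|.
\end{equation}
Divide $J$ into $m$ intervals of length $\ell$, with $C\ell<\min(1/2,c/4)$. In the interior of the $\nu$-th one, choose distinct points $s_\nu,t_{\nu1},\dots,t_{\nu r}$, and let $T$ be the set of all these points. We claim that no $\omega\in\Con_G$ satisfies
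\begin{equation}\label{eq:event}
f(t_{\nu l},s_\nu)\in B_l\qquad\text{for all $\nu$ and $l$.}
\end{equation}
If $A=0$, then \eqref{eq:event} says that $e\in B_l$ for all $l$, contradicting \eqref{eq:gap}. If $A\neq0$, let the $\nu$-th interval contain a maximum of $|A|$. Then $|A(s_\nu)|\geq\|A\|_\infty/2$, and \eqref{eq:gap}--\eqref{eq:event} give $c/2\leq2C\ell$, again a contradiction.

Condition \eqref{eq:event} defines an open subset of $Z^{T\setminus\{t_0\}}$ of measure $\eta=\prod_l\mathrm{vol}(B_l)^m>0$. This number does not depend on the choice of the points, so that Lemma \ref{lem:test}.1 applies.
\end{proof}

\subsection{Groups of dimension at least two}

\begin{theorem}\label{th:obstruction}
Assume \eqref{eq:Z}, $\dim M\geq2$, and $\dim G/N\geq2$. Then $\RQ$ is negligible. In particular, it is nowhere dense in $\QR$.
\end{theorem}
\begin{proof}
There is nothing to prove if $\Con_G=\emptyset$. So, we fix $\omega_0\in\Con_G$, and use $\omega_0$-horizontal frames. For $\omega=\omega_0+\alpha$ with $\alpha\in\VV$, we then have $A=\alpha(\dot p)$.

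\smallskip\noindent
\textbf{Case 1: $\alpha(X)\not\equiv0$ for some $\alpha\in\VV$ and $X\in\mg$.} Let $U\subseteq M$ be a non-empty connected open set on which $\alpha(X)$ has no zero. We first show that $U$ meets an orbit of dimension at least two. Otherwise, each $X'\in\mg$ equals $\phi X$ on $U$, for a smooth function $\phi$. The symmetric tensor $q:=\langle\alpha,\alpha\rangle$ on $M$ is invariant, so that
\[
0=(\mathcal L_{X'}q-\phi\,\mathcal L_Xq)(v,v)=2\,\dd\phi(v)\,q(X,v)\qquad\text{for all }v\in TU.
\]
Since the linear form $q(X,\cdot)$ is nowhere zero on $U$, the function $\phi$ is constant. By analyticity, $X'-\phi X$ then vanishes on all of $M$. This gives $\dim G/N=1$, contrary to the assumption.

Thus, let $x\in U$ have an orbit of dimension at least two. Let $Y\ni x$ be the image of a patch that parametrizes an open piece of this immersed analytic submanifold. The group $G_Y$ acts trivially on $T_xY$, and hence fixes $\alpha(X(x))\neq0$. Therefore $S^{G_Y}\neq\{e\}$ at $x$, and by parallel transport at every point of $Y$. Lemma \ref{lem:generic} provides a free path $\delta$ in $Y$ with $G_\delta=G_Y$. Along the orbit, each element of $\VV$ is determined by its value at $x$. So, Proposition \ref{prop:finite} applies to $\delta$.

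\smallskip\noindent
\textbf{Case 2: $\alpha(X)\equiv0$ for all $\alpha\in\VV$ and $X\in\mg$.} Applying Lemma \ref{lem:generic} to a chart of $M$, we obtain a free path $\delta$ with $G_\delta=N$. Choose $X\in\mg$ outside the Lie algebra of $N$. If $X$ were everywhere tangent to $\delta$, its flow would, for small times, map a given interior germ of $\delta$ to germs of $\delta$. By freeness, these elements $\exp(rX)$ would lie in $G_\delta=N$, which is impossible.

Hence $(t,r)\mapsto\exp(rX)\cdot\delta(t)$ restricts to a patch around some point $(t_*,0)$. Its image contains a subarc of $\delta$, and so has pointwise stabilizer $N$. By Lemma \ref{lem:generic}, we get a free pair $\delta_1,\delta_2\colon J\to M$ with $G_{\delta_i}=N$ and $\delta_2(t)=\exp(r(t)X)\cdot\delta_1(t)$ for a polynomial $r$. The frames satisfy $p_2(t)=\exp(r(t)X)\cdot p_1(t)\cdot\kappa(t)$ for a smooth map $\kappa\colon J\to S$. Since $\alpha(X)=0$, we have $A_2=\kappa^{-1}A_1\kappa$ for every $\omega\in\Con_G$. Thus, \eqref{eq:ode} gives $\partial_t(f_1^{-1}\kappa f_2)=f_1^{-1}\dot\kappa f_2$, whence
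\[
|f_2(t,s)-\kappa(t)^{-1}f_1(t,s)\kappa(s)|\leq\|\dot\kappa\|_\infty|t-s|.
\]
By \eqref{eq:Z}, there is $z\in Z_2\setminus\{e\}$. Let $2\|\dot\kappa\|_\infty|t-s|<|z-e|$. For given $f_1(t,s)$, the above inequality confines $f_2(t,s)$ to a subset of $Z_2$ that is disjoint from its translate by $z$. Hence it defines a closed subset of $Z_1\times Z_2$ of measure at most $1/2$, and Lemma \ref{lem:test}.1 applies with $T=\{s,t\}$.
\end{proof}

\section{Proper Actions}\label{sec:proper}
In this section, $G$ acts properly on $M$. Then stabilizers are compact, and orbits are closed analytic submanifolds. By the identity theorem, a path either lies in an orbit, or meets every orbit in finitely many points. We call it \textbf{orbital} in the first case.

\subsection{Tubes}
Let $H\subseteq G$ be a compact subgroup, and $\sigma\colon I\to M$ an analytic curve of $H$-fixed points, defined on an open interval. Assume that
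\[
G/H\times I\to M,\qquad(gH,t)\mapsto g\cdot\sigma(t)
\]
is an embedding. We then call its image $Y$ a \textbf{tube}, and denote by $\tau\colon Y\to I$ the projection. By properness, $\tau^{-1}(I')$ is closed in $M$ for compact $I'\subseteq I$. We call $x\in M$ a \textbf{tube point} iff $G_x$ fixes a non-zero vector in $T_xM/T_x(G\cdot x)$. Clearly, each $\sigma(t)$ is a tube point with stabilizer $H$.

\begin{lemma}\label{lem:tubes}
\begin{enumerate}
\item For each tube point $x$, there is a tube with $\sigma(0)=x$.
\item Each non-orbital path has an open subarc that lies in a tube, and is mapped diffeomorphically onto $I$ by $\tau$.
\item We have $\Con_G\neq\emptyset$. Moreover, let $\beta$ be an invariant 1-form with values in the adjoint bundle, defined on an invariant embedded submanifold of $M$. Assume that its support is closed in $M$, and disjoint from a closed invariant set $D$. Then $\beta$ is the pullback of some $\alpha\in\VV$ that vanishes at all points of $D$.
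\end{enumerate}
\end{lemma}
\begin{proof}
These consequences of the slice theorem and of averaging are verified in Appendix \ref{app:tubes}.
\end{proof}

Let $x$ have an orbit of dimension at most one. We fix $p\in F_x$, and write $H:=G_x$ and $\lambda:=\lambda_p$. If the orbit has dimension one, let $X$ span an $\Ad(H)$-invariant complement of $\mathfrak h$ in $\mg$. Then $\Ad_hX=\chi(h)X$, where $\chi\colon H\to\{\pm1\}$ is the character by which $H$ acts on $T_x(G\cdot x)$. We put
\[
K:=\ker\chi,\qquad\quad\pp:=\{v\in\ms\mid\Ad_{\lambda(h)}v=\chi(h)v\ \text{ for all }h\in H\}.
\]
Thus, $\ms^K=\ms^H=\pp$ if $\chi=1$, and otherwise $\ms^K=\ms^H\oplus\pp$ is the eigenspace decomposition of an involution. If the orbit has dimension zero, we put $X:=0$, $\chi:=1$, $K:=H$ and $\pp:=0$. In both cases, $\exp(\RR X)H$ is an open subgroup of $G$, so that $r\mapsto\exp(rX)H$ parametrizes a connected component of $G/H$.

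\begin{definition}\label{def:adm}
A point $x$ with $\dim G\cdot x\leq1$ is \textbf{admissible} iff
\begin{enumerate}
\item[(a)] the groups $S^H$ and $S^K$ are connected, and
\item[(b)] if $\dim G\cdot x=1$, the Lie algebra $\ms^K$ is semisimple (possibly zero) and generated by $\pp$.
\end{enumerate}
\end{definition}

Now consider a tube with $\sigma(0)=x$. Let $p(t)$ be the horizontal lift of $\sigma$ through $p$ for some fixed invariant connection, and put $p(r,t):=\exp(rX)\cdot p(t)$. Then
\begin{equation}\label{eq:frame}
h\cdot p(r,t)=p(\chi(h)r,t)\cdot\lambda(h)\qquad\text{for all }h\in H.
\end{equation}
By invariance under $\exp(\RR X)$ and $H$, each $\omega\in\Con_G$ pulls back under $(r,t)\mapsto p(r,t)$ to a form
\begin{equation}\label{eq:local}
a(t)\,\dd r+b(t)\,\dd t\qquad\text{with}\qquad a(t)\in\pp,\quad b(t)\in\ms^H.
\end{equation}
Conversely, such an expression defines $H$-equivariant linear maps on the spaces $T_{\sigma(t)}Y$, and hence an invariant form on $Y$ with values in the adjoint bundle. If it has compact support in $t$, Lemma \ref{lem:tubes}.3 allows us to add it to $\omega$.

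A \textbf{graph} is a curve $t\mapsto\exp(c(t)X)\cdot\sigma(t)$ with $c$ analytic, where we take $c=0$ if $X=0$. Its pointwise stabilizer is $H$ if $c=0$. It is $K$ if $c$ is non-constant, because an element fixing the graph then fixes an open subset, and thus all, of the component of $eH$ in $G/H$. In both cases, $p(c(t),t)$ is a frame, and \eqref{eq:ode} reads
\begin{equation}\label{eq:graph}
\partial_tf=-(\dot c\,a+b)f.
\end{equation}

\subsection{Approximation by smooth invariant connections}
We treat orbital paths first. The argument extends the one used for linear curves in \cite{H1}.

\begin{lemma}\label{lem:orbit}
Let $O$ be an orbit of dimension one, $D$ a closed invariant set disjoint from $O$, and $\omega\in\Con_G$. On finitely many given paths in $O$, each $\eps\in\QR$ can be approximated arbitrarily well by connections $\omega+\alpha$, with $\alpha\in\VV$ vanishing on $D$.
\end{lemma}
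\begin{proof}
Fix $x\in O$, and put $p(r):=\exp(rX)\cdot p$. As in \eqref{eq:local}, an invariant connection pulls back to $a\,\dd r$ with $a\in\pp$. By Lemma \ref{lem:tubes}.3, every $a\in\pp$ arises from a connection $\omega+\alpha$ of the required kind. Its parallel transport from $r$ to $r+l$ is $\exp(-la)$.

Let $l_0\in(0,\infty]$ be the least period of $r\mapsto\exp(rX)\cdot x$. Up to translation, orientation and parametrization, each path in $O$ is the restriction of this curve to an interval $[r,r+l]$ with $0<l<l_0$. In the frame $p(\cdot)$, the value of $\eps$ on this restriction is an element $\varphi(l)\in S$, which does not depend on $r$ by \eqref{eq:inv}. We have $\varphi(l+l')=\varphi(l)\varphi(l')$ for $l+l'<l_0$. Hence $\varphi$ extends to a possibly discontinuous homomorphism $\RR\to S$, by $\varphi(\pm l):=\varphi(l/n)^{\pm n}$ for $l>0$ and large $n$. Moreover, \eqref{eq:inv} and $h\cdot p(r)=p(\chi(h)r)\cdot\lambda(h)$ give
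\[
\lambda(h)\varphi(l)\lambda(h)^{-1}=\varphi(l)^{\chi(h)}\qquad\text{for all }h\in H.
\]
The closure $\mathbb T$ of $\varphi(\RR)$ is a compact abelian Lie group. It is connected, because the divisible group $\RR$ has no non-trivial finite quotient. Thus, $\mathbb T$ is a torus, and its Lie algebra $\mathfrak t$ lies in $\pp$ by the last equation. By Kronecker's theorem, every homomorphism $\RR\to\mathrm U(1)$ can be approximated on a finite set by continuous ones. Applying this to each circle factor of $\mathbb T$, we approximate $\varphi$ on any finite set by maps $l\mapsto\exp(-la)$ with $a\in\mathfrak t$.
\end{proof}

Different graphs in one tube are governed by the same functions $a$ and $b$, so that they cannot be separated by a choice of supports. We separate them by their slopes instead.

\begin{lemma}\label{lem:control}
Let $x=\sigma(0)$ be admissible, and let $c_1,\dots,c_l$ define graphs over an open interval $I_0\subseteq I$. Assume that each $c_\nu$ is zero or non-constant, and that no germ of one graph is a translate of a germ of another one. Put $Z_\nu:=S^H$ if $c_\nu=0$, and $Z_\nu:=S^K$ otherwise. Let $\omega\in\Con_G$, and $t_-<t_+$ in $I_0$. If we add to $\omega$ all forms \eqref{eq:local} with compact support in $(t_-,t_+)$, the resulting tuples $(f_\nu(t_+,t_-))_\nu$ are dense in $\prod_\nu Z_\nu$.
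\end{lemma}
\begin{proof}
For $\nu\neq\nu'$, the function $c_\nu-c_{\nu'}$ is not constant, since otherwise the graphs would be translates of each other. If $\chi\neq1$, the same holds for $c_\nu+c_{\nu'}$. By analyticity, we find $t_0\in(t_-,t_+)$, such that the slopes $\mu_\nu:=\dot c_\nu(t_0)$ are distinct, have distinct squares if $\chi\neq1$, and vanish only if $c_\nu=0$. We claim that
\[
\mathfrak w:=\{(\mu_\nu a+b)_\nu\mid a\in\pp,\ b\in\ms^H\}
\]
generates the Lie algebra of $\prod_\nu Z_\nu$. If $X=0$, then $l=1$, and this is clear. Otherwise, admissibility gives
\[
[\pp,\pp]=\ms^H\qquad\text{and}\qquad[\ms^H,\pp]=\pp.
\]
Indeed, for $\chi=1$, both equations say that $\ms^K=[\ms^K,\ms^K]$. For $\chi\neq1$, the first one holds because $\pp\oplus[\pp,\pp]$ is the subalgebra generated by $\pp$, and the second one is the $\pp$-component of $\ms^K=[\ms^K,\ms^K]$. By induction, the algebra generated by $\mathfrak w$ contains $(\mu_\nu^nv)_\nu$ for all even $n\geq0$ and $v\in\ms^H$, and for all odd $n$ and $v\in\pp$. If $\chi=1$, the claim follows by polynomial interpolation at the $\mu_\nu$. If $\chi\neq1$, even polynomials take arbitrary values at the $\mu_\nu$, and odd ones take arbitrary values at the non-zero $\mu_\nu$. This proves the claim. Since $\prod_\nu Z_\nu$ is connected, $\exp(\mathfrak w)$ generates a dense subgroup.

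Now, let $w_j=(\mu_\nu a_j+b_j)_\nu\in\mathfrak w$ for $1\leq j\leq m$. Choose smooth functions $\phi_1,\dots,\phi_m\geq0$ of integral one, with consecutive disjoint supports in $(t_0,t_0+\eta)$, and add $\sum_j\phi_j(t)(a_j\,\dd r+b_j\,\dd t)$ to $\omega$. On $[t_0,t_0+\eta]$, the coefficient of the joint system \eqref{eq:graph} then differs from $\sum_j\phi_jw_j$ by $O(\eta)$ in $L^1$. As all solutions are unitary, they differ by $O(\eta)$ as well. For $\eta\to0$, the new transports thus converge to
\[
\mathbf f(t_+,t_0)\,\exp(-w_m)\cdots\exp(-w_1)\,\mathbf f(t_0,t_-),
\]
where $\mathbf f=(f_\nu)_\nu$ belongs to $\omega$. These elements are dense.
\end{proof}

\begin{proposition}\label{prop:dense}
If all orbits have dimension at most one, and all tube points are admissible, then $\RQ=\QR$.
\end{proposition}
\begin{proof}
We have to approximate a given $\eps\in\QR$ on finitely many paths. The orbital ones lie in finitely many orbits, whose union we denote by $O$. Applying Lemma \ref{lem:orbit} to one orbit after the other, we find $\omega_1\in\Con_G$ that approximates $\eps$ on the orbital paths. Let $\Con'$ be the set of all $\omega\in\Con_G$ that agree with $\omega_1$ over $O$.

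By Lemma \ref{lem:decomp} and \eqref{eq:inv}, we may assume that the non-orbital paths form a free family $\delta_1,\dots,\delta_k$. Let $E_i$ be the set of fibre morphisms between the end points of $\delta_i$ that commute with $G_{\delta_i}$. Then $\eps(\delta_i)\in E_i$, and it suffices to show that the closure $\mathcal C$ of the image of $\Con'$ in $\prod_iE_i$ is the whole product. This follows from

\smallskip\noindent
\textbf{Claim.} For $\omega\in\Con'$ and $1\leq i\leq k$, the image of $\omega$ remains in $\mathcal C$ when its $i$-th entry is replaced by any element of $E_i$.

\smallskip\noindent
Indeed, by continuity, the same is then true for every point of $\mathcal C$, and we can replace the entries successively.

To prove the claim, apply Lemma \ref{lem:tubes}.2 to a subpath of $\delta_i$ that avoids $O$. This gives a tube $Y$ disjoint from $O$. Let $\Gamma$ be the disjoint union of the domains of the $\delta_j$, and $\delta\colon\Gamma\to M$ the combined map. For $s\in\delta^{-1}(Y)$, analyticity leaves two possibilities: either $s$ is isolated in $\delta^{-1}(Y)$, or $\delta$ maps a neighbourhood of $s$ into $Y$. In the second case, $\tau\circ\delta$ is analytic and non-constant near $s$, as the paths are non-orbital. Call $s$ exceptional if it is isolated in $\delta^{-1}(Y)$, critical for $\tau\circ\delta$, or an end point of $\Gamma$. Exceptional points do not accumulate in $\delta^{-1}(Y)$. For a compact interval $I'\subseteq I$, the compact set $\delta^{-1}(\tau^{-1}(I'))$ thus contains only finitely many of them. Choose an open interval $I_0\subseteq I'$ that avoids their images. Then
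\[
\tau\circ\delta\colon\delta^{-1}(\tau^{-1}(I_0))\to I_0
\]
is a proper local diffeomorphism. Hence its domain consists of finitely many open intervals $J_1,\dots,J_l\subseteq\Gamma$, each mapped diffeomorphically onto $I_0$. One of them, say $J_1$, lies in the domain of $\delta_i$.

After reparametrization by $t\in I_0$, and translation by an element of $G$, each $\delta|_{J_\nu}$ becomes a graph, whose function $c_\nu$ is zero or non-constant. By freeness, these graphs satisfy the assumptions of Lemma \ref{lem:control}. The set
\[
D:=O\cup G\cdot\delta\big(\Gamma\setminus(J_1\cup\dots\cup J_l)\big)
\]
is closed by properness, invariant, and disjoint from $\tau^{-1}(I_0)$. By Lemma \ref{lem:tubes}.3, the forms used in Lemma \ref{lem:control} extend to elements of $\VV$ that vanish on $D$. Adding them to $\omega$, we stay in $\Con'$, and affect the paths $\delta_j$ only on the $l$ arcs lying over $[t_-,t_+]$.

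By Lemma \ref{lem:control}, we can make the transport along the first of these arcs approach any fibre morphism that commutes with its stabilizer $G_{\delta_i}$, while the transports along the other arcs approach their old values. In the limit, the transports along the $\delta_j$ with $j\neq i$ are unchanged, and that along $\delta_i$ is an arbitrary element of $E_i$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th:criterion}
Let $G$ act properly on $M$, and assume \eqref{eq:Z}. Then $\RQ=\QR$ holds iff all orbits have dimension at most one, and all tube points are admissible. In every other case, $\RQ$ is negligible.
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{prop:dense}. Since $\QR\supseteq\Con_G\neq\emptyset$, negligibility excludes equality, and it remains to prove the last statement. If some orbit has dimension at least two, Theorem \ref{th:obstruction} applies. So, let $x$ be a tube point that is not admissible. Choose a tube with $\sigma(0)=x$, and a compact interval $J\subseteq I$. In each case, we verify the second condition in Lemma \ref{lem:test}.

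The path $\sigma|_J$ is free, because $\tau$ is invariant. If $S^H$ is disconnected, the transports of smooth invariant connections along this path lie in the identity component, and we are done.

Otherwise, the orbit of $x$ has dimension one, and we consider the three graphs $c_j(t)=jt$ over $J$, for $j=1,2,3$. The space $G/H$ carries an invariant Riemannian metric with $|X|=1$ at $eH$, in which the $j$-th graph moves with speed $j$ relative to the invariant parameter $\tau$. Hence these graphs form a free family. We have $Z_j=S^K$ and $A_j=ja+b$ by \eqref{eq:graph}, and one of the following cases occurs.
\begin{itemize}
\item $S^K$ is disconnected. Then each $f_j$ lies in the identity component.
\item $S^K$ is connected and not semisimple. Since $A_1+A_3=2A_2$, a non-trivial character $\vartheta$ of $S^K$ satisfies $\vartheta(f_1)\vartheta(f_3)=\vartheta(f_2)^2$.
\item $S^K$ is connected and semisimple, and $\pp$ generates a proper subalgebra of $\ms^K$. This subalgebra is an ideal, because $\ms^K=\ms^H+\pp$ and $[\ms^H,\pp]\subseteq\pp$. It thus belongs to a proper closed normal subgroup $Z'$, and $A_2-A_1\in\pp$ implies $f_1Z'=f_2Z'$.
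\end{itemize}
In each case, $(f_1,f_2,f_3)$ is confined to a proper closed subgroup of $(S^K)^3$.
\end{proof}

\begin{remark}\label{rem:special}
\begin{enumerate}
\item Let the action be free and proper, and $S\neq\{e\}$. Then commutativity holds iff $\dim G=0$, or $\dim G=\dim M=1$, or $\dim G=1$ and $S$ is semisimple. For the translations of $\RR^3\times\SU$ along a subspace of $\RR^3$, it thus fails exactly if the subspace has dimension two or three.
\item The centralizer of a subgroup of $\SU$ is $\SU$, a circle, or $\{\pm1\}$, according to whether the subgroup is central, abelian but not central, or non-abelian. So, for $S=\SU$, a point with discrete orbit is admissible iff $\lambda(H)$ is abelian. A point with one-dimensional orbit is admissible iff $\lambda^{-1}(\{\pm1\})=K$. Indeed, semisimplicity and connectedness of $S^K$ mean that $\lambda(K)$ is central. If then $H\neq K$, we have $\pp=0$ for central $\lambda(H)$, and otherwise $S^H$ is a circle and $\pp$ a plane, which generates $\mathfrak{su}(2)$.
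\end{enumerate}
\end{remark}

\section{Symmetry Reduction in LQG}\label{sec:LQG}

\subsection{Groups of isometries}
Let $M$ be a connected oriented analytic Riemannian 3-manifold, and let $P$ be a spin structure on it, so that $S=\SU$. Let $\mathcal I$ be the group of all automorphisms of $P$ that cover the action of an orientation preserving isometry on the oriented orthonormal frames. By the standard facts on isometry groups \cite[Chapter VI]{KN}, this is a Lie group that acts properly and analytically on $M$, with kernel $\{\pm1\}$. For euclidean space, $\mathcal I$ is the group $\RR^3\rtimes\SU$ considered in \cite{H1}.

\begin{corollary}\label{cor:LQG}
For a Lie subgroup $G\subseteq\mathcal I$, we have $\RQ=\QR$ iff $G$ is closed and $\dim G\leq1$. Otherwise, $\RQ$ is negligible.
\end{corollary}
\begin{proof}
The spin connection is invariant, so that $\QR\neq\emptyset$. If $\dim G\geq2$, Theorem \ref{th:obstruction} applies.

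Assume that $G$ is not closed. A subgroup of finite index in a Lie group contains the identity component, and so is closed. Hence the closure of $G$ contains some $g\notin\{\pm1\}\cdot G$. By Lemma \ref{lem:generic}, there is a path $\delta$ that is free for $\mathcal I$, with $\mathcal I_\delta=\{\pm1\}$. Then the pair $\delta,\,g\cdot\delta$ is free for $G$. By continuity, each $\omega\in\Con_G$ is invariant under $g$. In frames $p$ and $g\cdot p$, we thus have $f_1=f_2$, and Lemma \ref{lem:test}.2 applies to the diagonal in $\SU^2$.

Finally, let $G$ be closed with $\dim G\leq1$, and let $x$ be a tube point. For $h\in H$, the element $\lambda(h)$ covers the rotation $\dd_xh$. These rotations have a common axis orthogonal to the orbit, so that $\lambda(H)$ is abelian. If the orbit has dimension one, such a rotation is trivial iff it fixes the tangent vectors of the orbit, which means that $\lambda^{-1}(\{\pm1\})=K$. So, $x$ is admissible by Remark \ref{rem:special}.2, and Theorem \ref{th:criterion} gives equality.
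\end{proof}

Thus, quantization and reduction commute for crystallographic, axial and helical symmetry. For cylindrical and spherical symmetry, and for all homogeneous models, $\RQ$ is nowhere dense and null in the sense of Lemma \ref{lem:negl}. This includes the space $\RR\sqcup\RR_{\mathrm{Bohr}}$ in the main theorem of \cite{H1}.

\subsection{A non-proper action}
The criterion in Theorem \ref{th:criterion} does not refer to the analytic structure of $M$. One might hope for such a criterion for all actions, or suspect from Corollary \ref{cor:LQG} that commutativity forces properness. Both are false.

\begin{theorem}\label{th:example}
There are a free, non-proper smooth action of $G=\ZZ$ on a connected surface $M$, and two invariant analytic structures $M_0,M_1$ compatible with its smooth structure, with the following property. For each $S\neq\{e\}$, and the trivial lift of the action to $M\times S$, the space $\RQ$ is negligible for $M_0$, and equals $\QR$ for $M_1$.
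\end{theorem}
\begin{proof}
Glue two copies of $\RR^2$ by identifying $(x,y)$ in the first one with $(x+1/y,y)$ in the second one, for $y>0$. The graph of the gluing map is closed in $\RR^2\times\RR^2$, so that the resulting surface $M$ is Hausdorff. Let $n\in\ZZ$ act in both copies by $(x,y)\mapsto(x+n,y)$. This action is free. It is not proper, because $-n$ maps the point $(0,1/n)$ of the first copy to the point $(0,1/n)$ of the second one. The trivial connection is invariant.

\smallskip\noindent
\textbf{The structure $M_0$} is given by the two copies as charts. Write an invariant connection as $a\,\dd x+b\,\dd y$ in the first chart. Its $\dd y$-component in the second chart is $b+a/y^2$. By periodicity in each chart, both $b$ and $b+a/y^2$ are bounded for $0<y\leq1$, whence $a(x,0)=0$. So, all its transports along the free path $[0,1/2]\ni t\mapsto(t,0)$ are trivial, and Lemma \ref{lem:test}.2 applies.

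\smallskip\noindent
\textbf{The structure $M_1$.} Consider
\[
\psi(x,y):=c\sum_{n\geq1}\exp(-2^{n/2})\exp(-4^ny^2)\cos(2^{n+1}\pi x).
\]
The $k$-th derivatives of the $n$-th term are uniformly $O(2^{nk}\exp(-2^{n/2}))$. Hence $\psi$ is smooth, and $|\partial_y\psi|\leq1/2$ for small $c>0$. The series converges uniformly on a complex neighbourhood of each point with $y\neq0$, so that $\psi$ is analytic there. However, $\psi(\cdot,0)$ is nowhere analytic. Indeed, for each $m$, it differs from a $2^{-m}$-periodic function by a trigonometric polynomial. Analyticity on some interval would thus imply analyticity everywhere, although the Fourier coefficients do not decay exponentially.

The map $\Psi(x,y):=(x,y+\psi(x,y))$ is a $\ZZ$-equivariant diffeomorphism of $\RR^2$, which is analytic for $y\neq0$. Composing both charts with $\Psi$ therefore defines an invariant analytic structure $M_1$. In the new charts, the closed set $B:=\{y=0\}$ is the graph of $\psi(\cdot,0)$, and so contains no path of $M_1$.

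Every orbit meets every compact set in finitely many points. By Lemma \ref{lem:decomp}, it thus suffices to show that smooth invariant connections take arbitrary values on a free family $\delta_1,\dots,\delta_k$. Fix $i$, and choose an interior point of $\delta_i$ outside $B$, with a compact neighbourhood $U$ disjoint from $B$. The function $y$ is invariant, and $1/y$ is bounded on $U$. Hence the translates of $U$ form a locally finite family in $M$, and only finitely many paths $n\cdot\delta_j$ meet $U$. By freeness and the identity theorem, those with $(n,j)\neq(0,i)$ meet $\delta_i$ in finitely many points. So, $U$ contains a small disc $U'$ around a point of $\delta_i$ that is disjoint from all these other paths, and from its own non-trivial translates. As $S$ is connected, changing a connection within a compact subset of $U'$ gives its transport along $\delta_i$ any prescribed value. Repeating the change on all translates of $U'$ keeps the connection smooth and invariant, and has no further effect on $\delta_1,\dots,\delta_k$. We do this for each $i$.
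\end{proof}

\section{Conclusions}
The failure of commutativity found in \cite{H1} is not special to cosmology. By Theorem \ref{th:obstruction}, two independent infinitesimal symmetries of a base of dimension at least two make $\RQ$ nowhere dense in $\QR$, unless the latter space is a single point. For proper actions, Theorem \ref{th:criterion} leaves only two possibilities, equality and negligibility, and decides between them by the isotropy representations. For isometry groups in LQG, the decision depends only on the dimension and closedness of the group.

We have not classified non-proper actions with $\dim G/N\leq1$ or $\dim M=1$. Theorem \ref{th:example} shows that any classification covering the first of these classes must involve the analytic structure of the base.

\appendix
\section{Technical Proofs}

\subsection{The proof of Lemma \ref{lem:generic}}\label{app:generic}
The argument is a form of multijet transversality. We use that a smooth map from a second countable manifold to one of larger dimension has an image of measure zero. Fix $m>\dim G+2$, and let $\mathcal P$ be the open set of all polynomials $c\colon\RR\to\RR^n$ of degree at most $2m+1$ with $c(J)\subseteq W$. Put $\delta_c(t):=\iota(t,c(t))$. We show that almost all $\mathbf c=(c_1,\dots,c_k)\in\mathcal P^k$ have both required properties.

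\smallskip\noindent
\textbf{Freeness.} Suppose that $g\cdot[\delta_{c_i}]_s=[\delta_{c_j}]_t$, for interior parameters with $(i,s)\neq(j,t)$. In the chart extending $\iota$, the curve $g\cdot\delta_{c_i}$ is then, near $s$, a graph over the first coordinate. The $m$-jet of its $W$-component is a smooth function $\Phi(g,s,j^m_sc_i)$, defined on an open set of arguments, and we have
\[
j^m_tc_j=\Phi(g,s,j^m_sc_i).
\]
By Hermite interpolation, the linear map $\mathbf c\mapsto(j^m_sc_i,j^m_tc_j)$ is surjective. So, this equation defines a submanifold of codimension $(m+1)n>\dim G+2$ in an open set of tuples $(g,s,t,\mathbf c)$. Its projection to $\mathcal P^k$ has measure zero.

\smallskip\noindent
\textbf{Stabilizers.} Let $B\subseteq Y^m$ be the set of all tuples that are fixed by some $g\notin G_Y$. In the chart, consider the analytic function $(g,y)\mapsto g\cdot y-y$, defined on an open subset of $G\times Y$. If $g\notin G_Y$ fixes $y_0\in Y$, this function vanishes at $y_0$ to finite order in $y$, because $Y$ is connected. Hence some iterated $y$-derivative $Q$ of one of its components, possibly of order zero, satisfies $Q(g,y_0)=0$ and $\dd_yQ(g,y_0)\neq0$. There are countably many such functions $Q$. For each choice of $Q_1,\dots,Q_m$, the conditions
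\[
Q_l(g,y_l)=0,\qquad\dd_yQ_l(g,y_l)\neq0\qquad\text{for }1\leq l\leq m
\]
define a submanifold of codimension $m>\dim G$ in $G\times Y^m$. The projections of these submanifolds cover $B$, which thus has measure zero.

By Lagrange interpolation, $(c,t_1,\dots,t_m)\mapsto(\delta_c(t_1),\dots,\delta_c(t_m))\in Y^m$ is a submersion for distinct interior parameters $t_l$. So, the preimage of $B$ has measure zero. By Fubini's theorem, almost every $\delta_c$ passes through a tuple outside $B$, and then $G_{\delta_c}=G_Y$.\qed

\subsection{The proof of Lemma \ref{lem:tubes}}\label{app:tubes}
We use the slice theorem for proper actions \cite[Chapter 2]{DK} in the following form. Let $x\in M$ and $H=G_x$. Averaging an analytic chart over $H$ gives an analytic chart around $x$ in which $H$ acts linearly. If $\Sigma$ is a small invariant ball in an invariant complement of $T_x(G\cdot x)$ in this chart, the natural map $G\times_H\Sigma\to M$ is an analytic diffeomorphism onto an open set.

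\begin{enumerate}
\item Let $\Sigma^H$ be the set of $H$-fixed points in $\Sigma$. Then $G\times_H\Sigma^H=G/H\times\Sigma^H$ is embedded in $M$, so that every embedded analytic curve in $\Sigma^H$ defines a tube. If $x$ is a tube point, $\Sigma^H$ contains a line segment through $x$.
\item Choose an interior point $x$ of the path $\gamma$ whose stabilizer has the least dimension and, subject to this, the fewest components. Near $x$, we can write $\gamma(s)=g(s)\cdot\sigma(s)$ with analytic maps $g$ into $G$ and $\sigma$ into $\Sigma$. We have $G_{\sigma(s)}\subseteq H$, and equality holds by minimality. So, $\sigma$ runs in $\Sigma^H$. It is not constant, because $\gamma$ is non-orbital. Its restriction to a suitable open interval is therefore an embedding, and defines the required tube.
\item A proper action admits a smooth cut-off function $\rho\geq0$ on $M$. This means that its support meets $G\cdot C$ in a compact set for each compact $C\subseteq M$, and that $\int_G\rho(g\cdot x)\,\dd g=1$ for all $x$, with respect to a right Haar measure. For any smooth connection $\omega$, the average $\int_Gg^*(\rho\,\omega)\,\dd g$ is a smooth invariant connection.

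Next, cover the support of $\beta$ by submanifold charts that avoid $D$. Extend $\beta$ in each of these charts, and use the zero form on the complement of the support. A partition of unity yields a smooth form $\alpha_0$ on $M$ that pulls back to $\beta$ and vanishes on $D$. Then $\alpha:=\int_Gg^*(\rho\,\alpha_0)\,\dd g$ lies in $\VV$, and has the same two properties, because $\beta$ and $D$ are invariant.\qed
\end{enumerate}

\end{document}
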